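\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Al}{\mathsf{A}}
\newcommand{\Bo}{\mathsf{B}}

\title{\textbf{Maximal Noise in Interactive Communication\\ for Boolean Functions and for One-Sided Decoding}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximal noise for interactive coding over the binary channel, with a fixed order of speaking, is known to be $1/6$, with or without noiseless feedback. We show that this is not the limit for Boolean functions. Every Boolean function can be computed by both parties, with constant overhead in communication, against a $(1/5-\eps)$-fraction of bit flips. With feedback the maximal noise for Boolean functions is exactly $1/4$, whereas without feedback even equality on three values cannot be computed at noise $3/13$. Thus feedback strictly increases the maximal noise.

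We also determine the maximal noise of constant-rate coding over every alphabet when only one party must learn the output. Over the binary alphabet it is $1/5$ for general functions and $1/4$ for Boolean functions. Over an alphabet of size $q\ge3$ it is $(q-1)/(3q-2)$. Our main tool is a way of answering a corrupted question without first deciding which question was asked.
\end{abstract}

\section{Introduction}

Alice holds an input $x$, Bob holds an input $y$, and they wish to compute $f(x,y)$ over a channel on which an adversary alters some of the symbols. The length of the conversation and the order of speaking are fixed in advance. A coding scheme has a \emph{constant rate} if its length is linear in the number of bits needed without noise. How large a fraction of errors can such a scheme survive?

Schulman~\cite{Sch96} showed that a positive fraction is tolerable. Braverman and Rao~\cite{BR11} proved that the answer for large alphabets is $1/4$, and achieved $1/8$ over the binary alphabet. Efremenko, Gelles and Haeupler~\cite{EGH15} proved that binary schemes cannot exceed $1/6$, even if each sender learns through noiseless \emph{feedback} what was received, and they matched this bound using feedback. After an improvement to $5/39$ by Efremenko, Kol and Saxena~\cite{EKS20}, Gupta and Zhang reached $1/6$ without feedback~\cite{GZ22}, and then did so efficiently and at a constant rate~\cite{GZ23}. This line of work ends with two conclusions about the binary channel: the maximal noise is $1/6$, and feedback does not raise it.

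The attack behind the bound of $1/6$ starts from three inputs and confuses two of them, without control over which two. It therefore needs three different outputs. It applies to $x+y \bmod 3$, but it says nothing about \emph{Boolean} functions, the central objects of communication complexity. In this paper we show that both conclusions fail for Boolean functions. On the way we completely determine the maximal noise for \emph{one-sided decoding}, in which only Bob needs the output.

\subsection{Our Results}

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}llllccl@{}}
\toprule
\textbf{output} & \textbf{decoder} & \textbf{alphabet} & \textbf{feedback} & \textbf{lower} & \textbf{upper} & \\
\midrule
any & both & binary & either & $1/6$ & $1/6$ & \cite{EGH15,GZ23}\\
\midrule
Boolean & both & binary & no & $1/5$ & $3/13$ & Thms.~\ref{thm:fifth}, \ref{thm:eq}\\
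Boolean & both & binary & yes & $1/4$ & $1/4$ & Thm.~\ref{thm:feedback}\\
\midrule
Boolean & Bob & binary & either & $1/4$ & $1/4$ & Thm.~\ref{thm:one}\\
any & Bob & binary & either & $1/5$ & $1/5$ & Thm.~\ref{thm:one}\\
any or Boolean & Bob & $q\ge3$ & either & $\frac{q-1}{3q-2}$ & $\frac{q-1}{3q-2}$ & Thm.~\ref{thm:one}\\
\bottomrule
\end{tabular}
\caption{Lower bounds (schemes) and upper bounds (attacks) on the maximal noise at a constant rate, with a fixed order of speaking. To our knowledge, the best earlier lower bound in every binary row was $1/6$.}
\label{tab}
\end{table}

Throughout, $n$ is the number of bits exchanged by a noiseless protocol for $f$. All our schemes are deterministic. Table~\ref{tab} summarizes the results.

\paragraph{Boolean functions over the binary channel.}
Our first result passes the $1/6$ barrier for every decision problem.

\begin{theorem}\label{thm:fifth}
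For every $\eps>0$ and every Boolean function $f$ there is a binary scheme of length $O_\eps(n)$, without feedback, in which both parties output $f(x,y)$ whenever at most a $(1/5-\eps)$-fraction of the bits are flipped.
\end{theorem}

As a warm-up, here is a scheme with this resilience and no control on the length. Let $f$ take the values $\pm1$, let $Y$ be the set of Bob's inputs, and index the $L=2^{|Y|}$ positions of a message by $\xi\in\{\pm1\}^Y$. Bob sends the word $\xi\mapsto\xi_y$. Alice receives some word $h$ and does not try to decode it. She returns
\[
\xi\ \longmapsto\ h\big((f(x,j)\,\xi_j)_{j\in Y}\big),
\]
which is $h$ with its positions permuted. Without noise Bob gets back his own word multiplied by $f(x,y)$. Each error in his message becomes just one error in the reply, so he learns $f(x,y)$ if there are fewer than $L/2$ errors altogether. Finally, Bob repeats the answer $L/2$ times. For two inputs of Bob that lead to different answers, his transmissions differ in $L/2+L/2$ positions, so Alice too is safe against fewer than $L/2$ errors. The total length is $5L/2$.

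To reach a constant rate we replace this single question by $O(n)$ adaptive questions about the protocol tree, each of constant length.

The standard two-input attack~\cite{BR11} limits Boolean functions to noise $1/4$. We show that the true limit is lower, already for a very small function.

\begin{theorem}\label{thm:eq}
Suppose that a binary scheme of length $N$, without feedback, lets both parties decide whether $x=y$ for $x,y\in\{0,1,2\}$ in the presence of $E$ errors. Then $E<3N/13$.
\end{theorem}

The attack runs three copies of each party at once. It exploits the fact that a party's bits must carry its own information and also tell the other party what has been heard.

\paragraph{Boolean functions over channels with feedback.}
Feedback removes this obstacle, and the binary alphabet then becomes as good as a large one.

\begin{theorem}\label{thm:feedback}
For every $\eps>0$ and every Boolean function $f$ there is a scheme of length $O_\eps(n)$ over the binary channel with feedback, with a fixed order of speaking, in which both parties output $f(x,y)$ whenever at most a $(1/4-\eps)$-fraction of the bits are flipped. The constant $1/4$ is optimal.
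\end{theorem}

Since $3/13<1/4$, Theorems~\ref{thm:eq} and~\ref{thm:feedback} separate the two channels. We know of no earlier separation of their maximal noise under a fixed order of speaking when both parties must learn the output.

\paragraph{One-sided decoding.}
Ghaffari and Haeupler~\cite{GH14} introduced one-sided decoding and showed that its maximal noise over large alphabets is $1/3$. We find the exact value for every alphabet size $q$.

\begin{theorem}\label{thm:one}
Define
\[
\tau=\begin{cases}
1/4 & \text{for Boolean functions and } q=2,\\
1/5 & \text{for general functions and } q=2,\\
(q-1)/(3q-2) & \text{for either class and } q\ge3.
\end{cases}
\]
For every $\eps>0$, every function in the class has a $q$-ary scheme of length $O_{q,\eps}(n)$, without feedback, in which Bob outputs $f(x,y)$ under noise $\tau-\eps$. For some functions in the class, noise $\tau+\eps$ requires length $2^{\Omega(n)}$, even with feedback.
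\end{theorem}

Two questions remain open. We do not determine where between $1/5$ and $3/13$ the maximal noise for Boolean functions lies when both parties decode without feedback. Also, our schemes are not computationally efficient, unlike the scheme of~\cite{GZ23} for noise below $1/6$.

\subsection{Other Related Work}

\paragraph{Other models.}
Higher resilience is possible when the order of speaking adapts to the noise, both with feedback~\cite{EGH15} and without it~\cite{GHS14}. If Alice can afford to send her whole input, one-sided decoding becomes the problem of interactive error-correcting codes. There the published bounds on the binary resilience are $1/4+10^{-5}$~\cite{EKSZ22} and $13/47$~\cite{GZ23b}. Theorem~\ref{thm:one} concerns the regime in which she cannot afford this.

\paragraph{Origins of the techniques.}
Bob's words are those of the long code~\cite{BGS98}, and shifting their arguments is familiar from self-correction~\cite{BLR93}. Question-and-answer schemes, with answers at relative distance $2/3$, appear in~\cite{GZ22}. Growing a subtree of the protocol tree is an idea of~\cite{BR11}, and multiplicative weights are a standard tool for searching with lies~\cite{Ber64,EKS16}. Lemma~\ref{lem:tree} is a version, for lists of symbols, of the list tree codes of~\cite{BE14} and the sensitive codes of~\cite{GZ23}. Explicit tree codes were announced recently~\cite{DO26,Wan26}; we do not know whether they have this property. Our attacks build on the majority attack of~\cite{Ber64,EGH15} and on the simulated copies of the parties used in~\cite{GHS14}.

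\section{Preliminaries}

\begin{definition}
A \emph{scheme} over an alphabet $\Sigma$ of size $q$ is a deterministic protocol with a fixed number $N$ of rounds. In each round a predetermined party sends one symbol. We write $A$ and $B$ for the numbers of rounds of Alice and of Bob. An \emph{execution} is specified by the inputs and the received symbols, and an \emph{error} is a round in which the received symbol differs from the sent one. A party's \emph{view} consists of its input and the symbols it received; with \emph{feedback} it also includes the symbols received by the other party. A scheme \emph{tolerates} $E$ errors, for an integer $E$, if the required parties output $f(x,y)$ in every execution with at most $E$ errors.
\end{definition}

A noiseless protocol for $f$ is a binary tree of depth at most $n$, where $n\ge1$. Each internal node belongs to one party, whose input selects a child. The inputs lead to a leaf $z(x,y)$, which carries the output $f(x,y)$. Taking each leaf as its own output gives the task of recovering the entire transcript. Two nodes, possibly equal, \emph{conflict} unless both are leaves with the same output. In particular, an internal node conflicts with every node, including itself.

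Let $k=2$ if $f$ is Boolean and $k=3$ otherwise. Our questions will have $k$ possible answers. Put
\[
\theta=1-\frac1q,\qquad
\Delta=\begin{cases}2/3&\text{if }(q,k)=(2,3),\\ 1&\text{otherwise.}\end{cases}
\]
Then $\Delta\le1\le2\theta$, and the constant of Theorem~\ref{thm:one} satisfies $1/\tau=2/\Delta+1/\theta$. We fix a small constant $\eta\le1/100$, depending on $\eps$, such that $1/\eta$ is an integer.

\paragraph{A potential function.}
Consider a finite set of \emph{hypotheses}. Each hypothesis $u$ is located at a node of the protocol tree and has a weight $w(u)>0$. Two hypotheses conflict if their locations do. Define
\[
\Psi=\sum_{(u,v)\text{ in conflict}}w(u)w(v),\qquad\qquad
\mu(u)=\frac{w(u)}{\Psi}\sum_{v\text{ in conflict with }u}w(v),
\]
where the first sum is over ordered pairs. When $\Psi>0$, the \emph{mass} $\mu$ is a probability distribution.

\begin{lemma}\label{lem:pot}
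Assume $\Psi>0$.
\begin{enumerate}
\item[(a)] For each output, the hypotheses at leaves with that output have total mass at most $1/2$.
\item[(b)] Halving the weights in a set of mass at least $2\eta$ multiplies $\Psi$ by at most $1-\eta$.
\item[(c)] Suppose $0\le p(u)\le2$ and $\Ex_{u\sim\mu}\,p(u)\ge1/2-4\eta$. Multiplying each $w(u)$ by $e^{-\eta p(u)}$ multiplies $\Psi$ by at most $1-\eta(1-16\eta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Draw a conflicting pair $(u,v)$ with probability $w(u)w(v)/\Psi$. Both members have distribution $\mu$. At most one of them is at a leaf with a given output, which gives (a). In (b), the weight of the pair is at least halved with probability at least $2\eta$. For (c), let $s=p(u)+p(v)\le4$. Then $\Ex\,e^{-\eta s}\le1-\eta\,\Ex s+8\eta^2\le1-\eta(1-16\eta)$.
\end{proof}

\begin{lemma}\label{lem:split}
Let a set of nodes carry a total mass of at most $1$. Suppose each internal node has mass at most $2\eta$, and the leaves with any one output have total mass at most $1/2$. Then the set can be split into $k$ classes, each of mass at most $1/2+2\eta$.
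\end{lemma}
\begin{proof}
Group the leaves by output. If there are at least four groups, the two lightest have total mass at most $1/2$; merge them and repeat. This leaves $k$ classes, some possibly empty, each of mass at most $1/2$. Add the internal nodes one at a time to a lightest class. That class has mass at most $1/2$ before the addition.
\end{proof}

\paragraph{Finishing an attack.}
All our attacks on unique decoding end with the standard two-input argument.

\begin{lemma}\label{lem:finish}
Let a scheme, with or without feedback, tolerate $E$ errors. Suppose two partial executions of the same length, on inputs $(x,y)$ and $(x',y)$ with $f(x,y)\ne f(x',y)$, give Bob the same view and contain $e\le E$ and $e'\le E$ errors. If Alice has $A'$ rounds left, then
\[
e+e'+A'>2E.
\]
If Alice must also output $f$, the same holds with the parties exchanged.
\end{lemma}
\begin{proof}
Suppose not, and complete both executions as follows. Bob's symbols are delivered intact. In Alice's next $E-e'$ rounds Bob receives what the Alice holding $x$ sends, and afterwards he receives what the Alice holding $x'$ sends. The second execution has at most $E$ errors. The first has at most $e+\max\{0,A'-(E-e')\}\le E$. Bob's view is the same in both, so he is wrong in one of them.
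\end{proof}

\section{One-Sided Decoding: Upper and Lower Bounds}\label{sec:one}

We first describe an ideal search, in which Alice knows every question and Bob receives a price for each possible answer. We then implement the answers and the questions over the noisy channel. Throughout this section $T=3n/\eta^2$.

\subsection{Searching the protocol tree}

A \emph{price vector} is a map $p:[k]\to\{0,\eta,2\eta,\dots,1\}$ such that $p(g)+p(g')\ge1-4\eta$ whenever $g\ne g'$. One should think of $p(g)$ as the amount of noise needed to explain what Bob received if the answer was $g$.

Bob keeps a set $F$ of nodes, the \emph{frontier}, with a \emph{cost} $c(v)$ for each $v\in F$. Initially $F$ contains only the root, at cost $0$. The frontier nodes serve as hypotheses, with weights
\[
w(v)=4^{-\mathrm{depth}(v)}e^{-\eta c(v)}.
\]
To \emph{expand} an internal node is to replace it by both children if it belongs to Alice, and by the child selected by $y$ if it belongs to Bob. Children inherit the cost. One step of the search is given in Algorithm~\ref{alg:search}. All choices in it are made by a fixed public rule.

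\begin{algorithm}[htb]
\caption{One step of the search}\label{alg:search}
\begin{enumerate}
\item Choose a \emph{question} $Q:F\to[k]$.
\begin{enumerate}
\item If $\Psi=0$, let $Q$ be constant.
\item Otherwise, if some internal node has mass at least $2\eta$, mark one such node and let $Q$ be constant.
\item Otherwise, let $Q$ be a partition given by Lemma~\ref{lem:split}.
\end{enumerate}
\item Obtain a price vector $p$, and add $p(Q(v))$ to $c(v)$ for every $v\in F$.
\item Expand the marked node, if there is one.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:search}
Whatever the price vectors are, after $t\le T$ steps any two conflicting frontier nodes $u,v$, possibly equal, satisfy $c(u)+c(v)\ge t-17\eta T$.
\end{lemma}
\begin{proof}
We show that every step multiplies $\Psi$ by at most $1-\eta(1-16\eta)$. If $\Psi=0$, it stays $0$.

In case (b), the prices scale all weights by a common factor of at most $1$. The children that replace the marked node have at most half its weight in total, and the marked node conflicted with every node. So Lemma~\ref{lem:pot}(b) gives the bound.

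In case (c), Lemma~\ref{lem:split} applies by Lemma~\ref{lem:pot}(a). Let $p_0$ be the smallest price. If $p_0\ge1/2-2\eta$, then $\Ex_\mu\,p(Q(v))\ge1/2-2\eta$. Otherwise all other prices are at least $1-4\eta-p_0>p_0$, and
\[
\Ex_\mu\,p(Q(v))\ge(\tfrac12+2\eta)p_0+(\tfrac12-2\eta)(1-4\eta-p_0)\ge\tfrac12-4\eta.
\]
So Lemma~\ref{lem:pot}(c) gives the bound.

Initially $\Psi\le1$. Hence $16^{-n}e^{-\eta(c(u)+c(v))}\le\Psi\le e^{-\eta(1-16\eta)t}$, and the lemma follows since $(n\ln16)/\eta\le\eta T$.
\end{proof}

The \emph{record} of a step consists of its price vector and one bit, which names the retained child if one of Bob's nodes is expanded and is $0$ otherwise. Records come from an alphabet $\Gamma$ whose size depends only on $\eta$ and $k$. The \emph{history} $H_t\in\Gamma^t$ of the first $t$ steps determines the frontier, the costs and the next question, with no further reference to $y$. Any string over $\Gamma$ can be read as a history, by ignoring the bit where it is not needed.

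Given a history, start at the root, follow $x$ at Alice's expanded nodes, and follow the retained child at Bob's. This reaches a frontier node, which we call \emph{Alice's node}. \emph{Alice's answer} to the history is the value of the next question at her node. If the history was produced by Bob with input $y$, then her node lies on the path to $z(x,y)$.

\subsection{Answering a question by permuting it}

Suppose that Bob's question is named by a \emph{label} $\ell\in[K]$, and that Alice has an intended answer $s_j\in[k]$ for every label $j$.

Let $\Omega$ be the set of injective maps $[k]\to\Sigma$ if $k\le q$, and the set of the six non-constant maps if $(q,k)=(2,3)$. For a uniform $\omega\in\Omega$, each $\omega(g)$ is uniform in $\Sigma$. For $g\ne g'$, the symbols $\omega(g)$ and $\omega(g')$ are distinct with probability $\Delta$, and in that event they form a uniform ordered pair of distinct symbols.

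Bob's block consists of $R$ symbols for each $\xi\in\Sigma^K$. Alice's block consists of $R'$ symbols for each $\omega=(\omega_1,\dots,\omega_K)\in\Omega^K$. We choose $R$ and $R'\ge q/\eta$ so that the block lengths $L_B=Rq^K$ and $L_A=R'|\Omega|^K$ satisfy
\[
2\theta L_B=\Delta L_A=:U,
\]
with $U$ an even integer. The \emph{profile} of a block assigns to each index the empirical distribution of its symbols. The distance $d$ between two profiles is their total variation distance, averaged over the indices. The relative Hamming distance between two blocks is at least the distance between their profiles.

\paragraph{Question.} Bob sends $R$ copies of $\xi_\ell$ at each index $\xi$. The blocks of two different labels differ in $\theta L_B=U/2$ positions. Let $h$ be the profile of the block that Alice receives, and put
\[
\gamma_j(h)=\Ex_\xi\,[1-h_\xi(\xi_j)].
\]
Thus $\gamma_\ell(h)$ is the fraction of errors in Bob's block.

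\paragraph{Answer.} Alice forms the profile
\[
h^s_\omega=h_{(\omega_1(s_1),\dots,\omega_K(s_K))}
\]
and sends a block whose profile is within $q/R'\le\eta$ of $h^s$. Note that the index on the right is uniform in $\Sigma^K$ when $\omega$ is uniform.

\begin{lemma}\label{lem:reflect}
Let $h,\tilde h$ be profiles, let $s,\tilde s\in[k]^K$, and put $\gamma=\gamma_\ell(h)$ and $\tilde\gamma=\gamma_\ell(\tilde h)$. Then
\[
d(h^s,\tilde h^{\tilde s})\ge
\begin{cases}
\Delta\big(1-\frac{\gamma+\tilde\gamma}{2\theta}\big)&\text{if }s_\ell\ne\tilde s_\ell,\\[2pt]
|\gamma-\tilde\gamma|&\text{if }s_\ell=\tilde s_\ell.
\end{cases}
\]
\end{lemma}
\begin{proof}
If $s_\ell=\tilde s_\ell$, consider the profile that is concentrated on $\omega_\ell(s_\ell)$ at each index $\omega$. It is at distance $\gamma$ from $h^s$ and at distance $\tilde\gamma$ from $\tilde h^{\tilde s}$, so the triangle inequality gives the bound.

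Now let $s_\ell\ne\tilde s_\ell$, and fix $\omega_j$ for all $j\ne\ell$. For $u\in\Sigma$, let $\phi_u=h_\xi$, where $\xi_\ell=u$ and $\xi_j=\omega_j(s_j)$ for $j\ne\ell$. Define $\tilde\phi_u$ from $\tilde h$ and $\tilde s$ in the same way. The \emph{overlap} of $\phi_u$ and $\tilde\phi_{u'}$, which is one minus their total variation distance, equals $\sum_v\min\{\phi_u(v),\tilde\phi_{u'}(v)\}$.

For $u\ne u'$, bound the $v$-th term by $\phi_u(v)$ if $v=u'$, by $\tilde\phi_{u'}(v)$ if $v=u$, and by the average of the two otherwise. Sum over all ordered pairs $u\ne u'$. The quantity $\phi_u(u)$ never appears, and each $\phi_u(v)$ with $v\ne u$ has total coefficient $1+(q-2)/2=q/2$. The same holds for $\tilde\phi$. So the average overlap over the $q(q-1)$ pairs is at most
\[
\frac{1}{2\theta}\cdot\frac1q\sum_{u}\big(1-\phi_u(u)+1-\tilde\phi_u(u)\big).
\]
Averaging over the fixed maps $\omega_j$ turns this into $(\gamma+\tilde\gamma)/(2\theta)$. Finally, $\omega_\ell$ is independent of these maps, and with probability $\Delta$ the pair $(\omega_\ell(s_\ell),\omega_\ell(\tilde s_\ell))$ is a uniform pair of distinct symbols.
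\end{proof}

\paragraph{Prices.} Bob receives a block with profile $r$. He considers all pairs $(h,s)$, where $h$ is the profile of a block that Alice could have received, and assigns each the \emph{charge}
\[
\frac{\gamma_\ell(h)}{2\theta}+\frac{d(h^s,r)}{\Delta}.
\]
If the two blocks suffered $e$ errors in total, then the true pair has charge at most $e/U+\eta/\Delta$. A pair \emph{supports} the answer $g$ if $s_\ell=g$ or $\gamma_\ell(h)\ge\theta-\eta$. The second alternative allows for Alice having missed the label altogether. Bob sets $p(g)$ to the least charge of a pair that supports $g$, capped at $1$ and rounded down to a multiple of $\eta$.

\begin{claim}\label{clm:price}
The map $p$ is a price vector.
\end{claim}
\begin{proof}
Let $(h,s)$ and $(\tilde h,\tilde s)$ support different answers, and name them so that $\gamma\le\tilde\gamma$. Their charges add up to at least $(\gamma+\tilde\gamma)/(2\theta)+d(h^s,\tilde h^{\tilde s})/\Delta$. If $s_\ell\ne\tilde s_\ell$, this is at least $1$ by Lemma~\ref{lem:reflect}. If $s_\ell=\tilde s_\ell$, then necessarily $\tilde\gamma\ge\theta-\eta$. By Lemma~\ref{lem:reflect} and $\Delta\le2\theta$, the sum is then at least $\tilde\gamma/\theta\ge1-2\eta$. Capping preserves this bound, and rounding loses at most $2\eta$.
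\end{proof}

Alice needs the right answer only for the labels in her \emph{list} $S=\{j:\gamma_j(h)<\theta-\eta\}$.

\begin{claim}\label{clm:list}
The list has size at most $1/\eta^2$.
\end{claim}
\begin{proof}
For $v\in\Sigma$ let $Z_v(\xi)=\sum_{j\in S}(\mathbf 1[\xi_j=v]-1/q)$. Draw $\xi$ uniformly and then $v$ from $h_\xi$. We have $\Ex\,Z_v(\xi)=\sum_{j\in S}(\theta-\gamma_j(h))\ge\eta|S|$. The coordinates of $\xi$ are independent, so $\Ex\,Z_v(\xi)^2\le\sum_{u\in\Sigma}\Ex\,Z_u(\xi)^2=\theta|S|$. Therefore $\eta^2|S|^2\le|S|$.
\end{proof}

\subsection{Naming the questions at a constant rate}

The histories of lengths $0,\dots,T-1$ form a $|\Gamma|$-ary tree with $T$ levels. We label this tree so that a label in Alice's list almost always tells her the entire history. Let $m=1/\eta^2$.

\begin{lemma}\label{lem:tree}
There is a constant $K$, depending only on $|\Gamma|$ and $\eta$, for which there exist a labeling $\lambda$ of the histories by $[K]$ and a decoder $\Dec$ with the following properties. Let $H_0,\dots,H_{T-1}$ be any path from the root.
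\begin{enumerate}
\item[(a)] For any other such path $H'_0,\dots,H'_{T-1}$, at most $2\eta T$ indices $t$ have $H_t\ne H'_t$ and $\lambda(H_t)=\lambda(H'_t)$.
\item[(b)] For any sets $S_0,\dots,S_{T-1}\subseteq[K]$ of size at most $m$, at most $3\eta T$ indices $t$ have $\lambda(H_t)\in S_t$ and $\Dec(S_0,\dots,S_t;\lambda(H_t))\ne H_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D=|\Gamma|$ and $C=2m/\eta$. All subtrees below contain the root. There are at most $2^{DM}$ subtrees with at most $M$ nodes, since each is described by listing the children of its nodes in breadth-first order. Given the sets $S_t$, call a node at level $t$ a \emph{hit} if its label is in $S_t$. We choose the labels independently and uniformly, and ask for two properties.
\begin{enumerate}
\item[(i)] Every subtree with at most $CT$ nodes has at most $2\eta T$ levels on which two of its nodes share a label.
\item[(ii)] For every choice of the sets $S_t$, every subtree with at most $(C+1)T$ nodes contains fewer than $2mT$ hits.
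\end{enumerate}
In (i), at most $\eta T$ levels of the subtree have more than $C/\eta$ nodes. Each other level has a repeated label with probability at most $(C/\eta)^2/K$, independently of the rest. So (i) fails with probability at most
\[
2^{DCT}\cdot2^T\cdot\big((C/\eta)^2/K\big)^{\eta T}.
\]
In (ii), we may assume that every set has size exactly $m$. A union bound over the subtree, over $2mT$ of its nodes and over the sets bounds the failure probability by
\[
2^{(D+1)(C+1)T}\cdot K^{mT}\cdot(m/K)^{2mT}.
\]
For a large constant $K$ both bounds are at most $3^{-T}$. Fix a labeling with both properties. Part (a) follows from (i), since two paths have at most $2T\le CT$ nodes.

For (b), call a node \emph{live} if, in every final segment of the path from the root to it, at least an $\eta$-fraction of the nodes are hits. At level $t$ this depends only on $S_0,\dots,S_t$. The decoder returns a live node of level $t$ with the given label if there is one, and an arbitrary node of that level otherwise.

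The paths to the live nodes form a subtree with at most $CT$ nodes. Otherwise, add these paths one at a time until the size first exceeds $CT$. The size is then at most $(C+1)T$. The new nodes of each path form a final segment of it, so the subtree has at least $\eta CT=2mT$ hits, contrary to (ii). By (i), there are thus at most $2\eta T$ levels at which $H_t$ is live and is decoded wrongly.

It remains to count the hits $H_t$ that are not live. Take the deepest non-live node of the path, remove a final segment that witnesses this, and repeat with the part of the path above that segment. The removed segments are disjoint and cover all non-live nodes. Less than an $\eta$-fraction of each consists of hits, so they contain at most $\eta T$ hits in total.
\end{proof}

\subsection{The coding scheme}

Algorithm~\ref{alg:one} puts the three parts together. Note that $\Gamma$ does not depend on $K$, so $K$, $L_A$, $L_B$ and $U$ are constants that depend only on $q$, $k$ and $\eta$.

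\begin{algorithm}[htb]
\caption{One-sided decoding}\label{alg:one}
\smallskip
For $t=0,\dots,T-1$:
\begin{enumerate}
\item Bob sends the block of the label $\lambda(H_t)$.
\item Alice computes the received profile $h$ and her list $S_t$. For every $j\in[K]$ she sets $s_j$ to her answer to the history $\Dec(S_0,\dots,S_t;j)$. She sends a block approximating $h^s$.
\item Bob computes the price vector, performs one step of Algorithm~\ref{alg:search}, and appends its record to obtain $H_{t+1}$.
\end{enumerate}
Bob selects a frontier node of least cost. If it is a leaf, he returns its output.
\smallskip
\end{algorithm}

\begin{lemma}\label{lem:true}
Let $v_t$ be Alice's node for $H_t$, and let $E_t$ be the number of errors in the first $t$ steps. Then after these steps $c(v_t)\le E_t/U+5\eta T$.
\end{lemma}
\begin{proof}
In each step the cost of Alice's node grows by $p(g)$, where $g$ is her answer to Bob's actual history. Let $\ell$ be the label of that history. The true pair $(h,s)$ supports $g$ if $\ell$ is outside her list, and also if $\ell$ is decoded correctly. By Claim~\ref{clm:list} and Lemma~\ref{lem:tree}(b), this covers all but $3\eta T$ steps. In a covered step with $e$ errors, $p(g)\le e/U+\eta/\Delta\le e/U+2\eta$. In any other step $p(g)\le1$.
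\end{proof}

\begin{theorem}\label{thm:one-scheme}
Algorithm~\ref{alg:one} has length $TU/(2\tau)=O_{q,\eta}(n)$. Bob outputs $f(x,y)$ in every execution with at most $E=(1/2-15\eta)TU$ errors, that is, under noise $(1-30\eta)\tau$.
\end{theorem}
\begin{proof}
The length is $T(L_A+L_B)=TU(1/\Delta+1/(2\theta))=TU/(2\tau)$. By Lemma~\ref{lem:true}, $c(v_T)\le(1/2-10\eta)T$. The node $u$ selected by Bob costs no more, so $c(u)+c(v_T)\le T-20\eta T$. By Lemma~\ref{lem:search}, $u$ and $v_T$ do not conflict. Hence both are leaves with the same output, and $v_T=z(x,y)$.
\end{proof}

\subsection{A matching impossibility bound}

Let $x\in[k]^{2^n}$, $y\in[2^n]$ and $f(x,y)=x_y$. This function has a noiseless protocol with at most $n+2$ bits, and it is Boolean when $k=2$.

\begin{theorem}\label{thm:one-attack}
Suppose a scheme of length $N\le2^{n-1}/\log_2q$, with or without feedback, lets Bob compute $x_y$ in the presence of $E$ errors. Then $E<\tau N+2\sqrt N$.
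\end{theorem}
\begin{proof}
We first show that $A>2E/\Delta$. Lemma~\ref{lem:finish}, applied before the first round, gives $A>2E$. This suffices unless $(q,k)=(2,3)$. In that case we use Berlekamp's attack. Fix $y$ and run three copies of Alice with three different values of $x_y$. All of them receive Bob's bits intact, and Bob receives the majority of their bits. Each of Alice's rounds is an error for at most one copy. Stop when the second smallest of the three error counts equals $E$. This must happen, as otherwise Bob ends with the same view in two executions that have fewer than $E$ errors and different outputs. If the smallest count is $e$, then Alice has at most $A-e-2E$ rounds left. Lemma~\ref{lem:finish} gives $e+E+(A-e-2E)>2E$, that is, $A>3E$.

Next we show that $\theta B+2\sqrt N>E$. Suppose not. Deliver Alice's symbols intact, and replace Bob's symbols by a uniformly random string $u$. For fixed inputs the number of errors is binomial, with mean $\theta B$ and variance at most $N/4$. By Chebyshev's inequality it exceeds $E$ with probability at most $1/16$. So for some fixed $u$, Bob is correct on at least $15/16$ of the pairs $(x,y)$ with $x\in\{1,2\}^{2^n}$. For this $u$ the string $M$ sent by Alice depends only on $x$, and Bob's output depends only on $M$ and $y$. Take $x$ uniform. Fano's inequality and the concavity of the binary entropy function $H_2$ give
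\[
A\log_2q\ \ge\ I(x;M)\ \ge\ \sum_yI(x_y;M)\ \ge\ 2^n\big(1-H_2(1/16)\big)\ >\ 2^{n-1},
\]
which contradicts the bound on $N$.

Adding the two estimates gives $N=A+B>E/\tau-2\sqrt N/\theta$. The theorem follows since $\tau<\theta$.
\end{proof}

Different inputs $x$ must lead to different strategies for Alice, and the number of strategies is bounded in terms of $N$ and $q$. So $N\to\infty$ as $n\to\infty$, and the term $2\sqrt N$ is negligible. Theorems~\ref{thm:one-scheme} and~\ref{thm:one-attack} therefore prove Theorem~\ref{thm:one}.

\section{Boolean Functions over the Binary Channel: Upper and Lower Bounds}

In this section $q=k=2$, there is no feedback, and both parties must output $f(x,y)$.

\subsection{A scheme for noise below $1/5$}

Once Bob knows the answer, he only has to repeat it. Half of the protection that Alice needs is already provided by his questions, since they identify his history.

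\begin{proof}[Proof of Theorem~\ref{thm:fifth}]
Here $L_A=L_B=U$. The parties run Algorithm~\ref{alg:one}, and Bob then sends his output bit $TU/2$ times. The total length is $N=5TU/2=O_\eta(n)$. Let
\[
E=(\tfrac12-15\eta)TU=(1-30\eta)N/5.
\]
By Theorem~\ref{thm:one-scheme}, Bob is correct in every execution with at most $E$ errors. Alice outputs $f(x,y')$ for any $y'$ such that some execution on $(x,y')$ with at most $E$ errors gives her the view she has.

Suppose this can be wrong. Then two executions, on $(x,y)$ and $(x,y')$ with $f(x,y)\ne f(x,y')$, give Alice the same view and have at most $E$ errors each. Let $H_t$ and $H'_t$ be Bob's histories in them, and let $t_0\le T$ be the largest index with $H_{t_0}=H'_{t_0}$. We count the errors of the two executions together, in three disjoint periods.

\emph{The first $t_0$ steps.} Alice's node $v$ for the common history $H_{t_0}$ lies on the paths to both $z(x,y)$ and $z(x,y')$. These leaves are different, so $v$ is internal and conflicts with itself. Lemma~\ref{lem:search} gives $2c(v)\ge t_0-17\eta T$. By Lemma~\ref{lem:true}, each execution has at least $(c(v)-5\eta T)U$ errors in this period. Together they have at least $(t_0-27\eta T)U$.

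\emph{The steps $t$ with $t_0<t<T$.} The histories differ in these steps. By Lemma~\ref{lem:tree}(a), so do their labels, with at most $2\eta T$ exceptions. When the labels differ, Bob's blocks differ in $U/2$ positions, yet Alice receives the same block. This accounts for at least $(T-t_0-1-2\eta T)U/2$ errors.

\emph{The final message.} Bob is correct in both executions, so he repeats opposite bits. This accounts for $TU/2$ errors.

The total is at least $(T+t_0/2-28\eta T-1/2)U$. Since $\eta T\ge1$, this exceeds $(T-30\eta T)U=2E$, a contradiction.
\end{proof}

\subsection{Impossibility at noise $3/13$}

The idea is as follows. A copy of Bob who hears the majority of three copies of Alice forces two of them, whose correct outputs agree, to send almost the same bits. The mirror image of this attack does the same to two copies of Bob. A pair formed from these similar copies is then a cheap execution, and we choose the inputs so that its output is the opposite one.

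\begin{proof}[Proof of Theorem~\ref{thm:eq}]
Run three copies $\Al_0,\Al_1,\Al_2$ of Alice and three copies $\Bo_0,\Bo_1,\Bo_2$ of Bob. Give $\Al_i$ the input $i$ and $\Bo_j$ the input $2-j$, so that their inputs are equal exactly when $i+j=2$. The copies receive the following bits.
\begin{itemize}
\item $\Bo_0$ receives the majority of the three Alices' bits. $\Bo_1$ and $\Bo_2$ receive the bit of $\Al_0$.
\item $\Al_0$ receives the majority of the three Bobs' bits. $\Al_1$ and $\Al_2$ receive the bit of $\Bo_0$.
\end{itemize}
Each pair $(\Al_i,\Bo_j)$ is an execution of the scheme; let $e_{ij}$ be its number of errors so far. Let $a_i$ count the rounds so far in which $\Al_i$ sends a bit different from both other Alices, and define $b_j$ in the same way for $\Bo_j$. Two Alices send different bits exactly when one of them is the odd one out, and likewise for the Bobs. Hence
\[
\begin{array}{llll}
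\text{unequal inputs:}& e_{00}=a_0+b_0,& e_{10}=a_1,& e_{01}=b_1,\\[2pt]
\text{equal inputs:}& e_{11}=a_0+b_0+a_1+b_1,\quad& e_{20}=a_2,\quad& e_{02}=b_2.
\end{array}
\]
Each count in the first row is at most $e_{11}$. Stop as soon as one of $e_{11},e_{20},e_{02}$ equals $E$. This must happen, as otherwise $(\Al_1,\Bo_0)$ and $(\Al_2,\Bo_0)$ both end with fewer than $E$ errors and $\Bo_0$ is wrong in one of them. At the stopping time all six counts are at most $E$.

Put $\sigma_A=A-2E$, $\sigma_B=B-2E$ and $\sigma=\sigma_A+\sigma_B=N-4E$. Alice has at most $A-(a_0+a_1+a_2)$ rounds left. So by Lemma~\ref{lem:finish}, two of the six executions that share a copy of Bob and have different outputs contain more than $a_0+a_1+a_2-\sigma_A$ errors together. We apply this to three pairs:
\begin{align*}
e_{10}+e_{20}\quad&\text{gives}\quad a_0<\sigma_A,\\
e_{00}+e_{20}\quad&\text{gives}\quad a_1<\sigma_A+b_0,\\
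e_{01}+e_{11}\quad&\text{gives}\quad a_2<\sigma_A+b_0+2b_1.
\end{align*}
Exchanging the parties gives $b_0<\sigma_B$, $b_1<\sigma_B+a_0$ and $b_2<\sigma_B+a_0+2a_1$. Thus each of $a_0+b_0$, $a_1$ and $b_1$ is less than $\sigma$, and therefore each of $e_{11}$, $e_{20}$ and $e_{02}$ is less than $3\sigma$. One of these equals $E$. So $E<3(N-4E)$, which is $13E<3N$.
\end{proof}

\section{Boolean Functions over Channels with Feedback}

With feedback both parties know all received bits, so they can run one public search in which both answer questions. When some hypothesis about one party dominates, the other party can be asked for the value of $f$ under it. When none dominates, both parties can be asked reasonably balanced questions.

\begin{proof}[Proof of Theorem~\ref{thm:feedback}]
For optimality, apply Lemma~\ref{lem:finish} to $x\oplus y$ before the first round. It gives $A>2E$ and $B>2E$, so $E<N/4$.

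For the scheme, let $M=1/\eta^2$ and $T=2n/\eta^4$. The parties maintain a public set of \emph{open} internal nodes, initially empty, and a public counter for each node, initially $0$. A hypothesis is now a pair $(\alpha,\beta)$, where $\alpha$ selects a child of each open node of Alice and $\beta$ does the same for Bob. It is located at the first non-open node on the path from the root that it determines. Its weight is $2^{-J}e^{-\eta c}$, where $c$ is its cost and $J$ is the sum of the counters from the root to its location, inclusive. Initially there is one hypothesis, of cost $0$. The \emph{true} hypothesis is the one that agrees with $x$ and $y$.

There are $T$ steps. In each, Alice sends the answer to a public binary question about the true $\alpha$, and Bob does the same for the true $\beta$. The cost of each hypothesis grows by the number of the two received bits that disagree with its answers. So the cost of the true hypothesis equals the number of errors. If each answer to a question has mass at least $\rho$, then that question raises the $\mu$-average cost by at least $\rho$, whichever bit is received. If $\Psi=0$, both questions are constant. Otherwise they are chosen by the first case that applies.

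\emph{Case 1: the hypotheses at some internal node $v$ have total mass at least $2\eta$.} Both questions are constant, and the counter of $v$ is increased by one. By Lemma~\ref{lem:pot}(b), $\Psi$ is multiplied by at most $1-\eta$. If the counter has reached $M$, then $v$ is opened, and every hypothesis is replaced by its two extensions, with the same cost. Their weights are also the same, since the counters below $v$ are $0$. Hypotheses at leaves do not move, so non-conflicting pairs stay non-conflicting. Hence an opening multiplies $\Psi$ by at most $4$.

\emph{Case 2: some $\beta_0$ has marginal mass $1-\delta>1/2$.} Bob is asked whether $\beta=\beta_0$, which raises the average cost by at least $\delta$. Give each node the total mass of the hypotheses of the form $(\alpha,\beta_0)$ located at it. By Lemmas~\ref{lem:pot}(a) and~\ref{lem:split}, the nodes split into two classes of mass at most $1/2+2\eta$ each. The total is $1-\delta$, so each class has mass at least $1/2-\delta-2\eta$. Alice is asked for the class of the location of $(\alpha,\beta_0)$. Together the two questions raise the average cost by at least $1/2-2\eta$.

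\emph{Case 3: some $\alpha_0$ has marginal mass greater than $1/2$.} This is Case 2 with the parties exchanged.

\emph{Case 4: all marginal masses are at most $1/2$.} Collect values of $\alpha$ until their total mass first reaches $1/4$; it is then at most $3/4$. Alice is asked whether her $\alpha$ was collected, and Bob's question is chosen in the same way. Together they raise the average cost by at least $1/2$.

In Cases 2--4, Lemma~\ref{lem:pot}(c) shows that $\Psi$ is multiplied by at most $1-\eta(1-16\eta)$. There are at most $T/M=\eta^2T$ openings. So at the end
\[
\Psi\le4^{\eta^2T}e^{-\eta(1-16\eta)T}\le e^{-\eta(1-18\eta)T}.
\]
Always $J\le nM$. Thus two conflicting hypotheses, possibly equal, have total cost at least
\[
(1-18\eta)T-(nM\ln4)/\eta\ \ge\ (1-19\eta)T.
\]
Suppose there were at most $(1/2-10\eta)T$ errors. Then a hypothesis of least cost does not conflict with the true one, so it is located at a leaf with output $f(x,y)$. Both parties return this output. The scheme has length $2T=O_\eta(n)$ and tolerates noise $1/4-5\eta$.
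\end{proof}

\end{document}
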